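\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A (Magyar, Stein, and Wainger \cite{MSW})}
\newtheorem*{thmB}{Theorem B (Birch \cite{Bi})}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}

\begin{document}
\title[A method of rotations for Birch forms]{A Discrete Method of Rotations\\ and a Theorem of Cook}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\p$ be an integral form which satisfies the hypotheses of Birch's theorem. Cook proved that the maximal function of the averages over the integral zeros of $\p$ in growing cubes is bounded on $\ell^p(\Z^n)$ exactly when $p>1$. We give a short proof. The zeros in a large cube are compared with the multiples $tx$ of the zeros $x$ in one fixed cube, where $t$ has no small prime factor. This reduces the $\ell^p$ theory to the Hardy--Littlewood maximal theorem, and the errors are handled with Plancherel's theorem. The argument also gives a restricted weak type bound at $\ell^1$ with a logarithmic loss.
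\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
The model for maximal inequalities on the integral points of a hypersurface is the discrete spherical maximal theorem.

\begin{thmA}
For $n\geq5$, the maximal function of the averages over the sets $\{x\in\Z^n:x_1^2+\dots+x_n^2=\la\}$, $\la=1,2,\dots$, is bounded on $\ell^p(\Z^n)$ precisely when $p>n/(n-2)$.
\end{thmA}

Magyar \cite{Mag} obtained an $\ell^2$ version for the level sets of positive forms of large rank. Cook \cite{Cook} then studied the zero set of an indefinite form, where the range of exponents is larger.

Let $\p$ be a form of degree $d>1$ in $n$ variables with integer coefficients. Its Birch rank $\mathcal B(\p)$ is the codimension of $\{\nabla\p=0\}$ in $\C^n$. The form is \emph{regular} if $\mathcal B(\p)>(d-1)2^d$ and it has a nonsingular zero over each completion of $\mathbb Q$. Write $|x|=\max_i|x_i|$, let $r(N)$ count the $x\in\Z^n$ with $|x|\leq N$ and $\p(x)=0$, and put
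\[
A_Nf(y)=\frac1{r(N)}\sum_{|x|\leq N;\ \p(x)=0}f(y-x),\qquad A_*f=\sup_{N\geq1}|A_Nf|.
\]
Our purpose is to give a simpler proof of the main result of \cite{Cook}.

\begin{thm}[Cook]\label{main}
For a regular form $\p$, the operator $A_*$ is bounded on $\ell^p(\Z^n)$ if and only if $p>1$.
\end{thm}

We prove slightly more, namely that for finite sets $E\subset\Z^n$ and $0<\la\leq1$,
\begin{equation}\label{end}
\#\{A_*\1_E>\la\}\lesssim\la^{-1}\log^3(e/\la)\,\#E.
\end{equation}

The necessity of $p>1$ is seen as in \cite{Cook}, where the example is credited to Ionescu. If $f=\1_{\{0\}}$, then $A_*f(y)\geq1/r(|y|)$ at every integral zero $y\neq0$ of $\p$. The sum of $A_*f$ over $M<|y|\leq N$ is therefore at least $1-r(M)/r(N)$, which tends to $1$ as $N\to\infty$ by Theorem B below. So $A_*f$ does not belong to $\ell^1$, nor to any $\ell^p$ with $p<1$.

\subsection{Overview}
The proof in \cite{Cook} adapts the scheme of Bourgain \cite{Bou} and has four steps.

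\smallskip
i): The circle method expresses the multiplier of $A_N$ as a sum over denominators $q$, as in \cite{MSW,Mag}.

ii): The terms with $q$ dividing $Q=(2^j)!$ are bounded together on $\ell^p$. This uses the sampling principle of \cite{MSW}, a maximal theorem for singular measures on $\R^n$, and a count of zeros modulo $Q$.

iii): When $N$ is large compared with $Q$, what remains has norm $O(2^{-\delta j})$ on $\ell^2$.

iv): About $4^j$ dyadic scales are too small for iii). They are controlled by a partial maximal inequality with loss $O(j)$, proved by duality and an expansion of high moments.

\smallskip
Step iv) is the main obstacle near $p=1$. For polynomial averages it is now usually avoided by means of the Ionescu--Wainger multiplier theorem \cite{IW}. The weighted version of Kosz, Mirek, S{\l}omian, and Zhang \cite{KMSZ} makes such deductions short, but the work then lies in the proof of the multiplier theorem.

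We use instead the fact that $\{\p=0\}$ is a cone. Multiplication by an integer $t$ preserves the real zeros of $\p$, and it permutes the zeros modulo $q$ whenever $(t,q)=1$. If $t$ has no prime factor up to $R$, the zeros of size $Rt$ should therefore resemble the points $tx$, where $x$ runs over the zeros of size $R$. Lemma \ref{dilate} shows that the two Fourier transforms do agree, on average over $t$, up to a negative power of $R$. For fixed $x$, an average over the points $tx$ is an average along a line, and its maximal function has a bound independent of $x$. The restriction on $t$ costs only a factor $\log R$.

This one comparison replaces both ii) and iv). We need no partial maximal inequality, sampling principle, or $\ell^p$ multiplier theorem, and no maximal theorem other than that of Hardy and Littlewood. Beyond textbook facts, the only results quoted are those of Birch in Theorem B.

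To our knowledge the comparison is new, but the tools around it are not. Reduction to lines is the method of rotations of Calder\'on and Zygmund \cite{CZ}. Lemma \ref{circle} is a form of the approximation formula of \cite{MSW,Mag,Cook}, and we include its proof. The factorial modulus, and the exchange of a small loss on $\ell^p$ for a power gain on $\ell^2$, come from \cite{Bou}. Optimizing such a splitting on characteristic functions follows Bourgain \cite{Bou85} and Ionescu \cite{Ion}. Smoothing along a sublattice in place of transference is close to the $\ell^2$ argument of Lyall, Magyar, Newman, and Woolfitt \cite{LMNW}.

Section 2 states five lemmas, and section 3 deduces the theorem from them. The circle method is carried out in section 4, the comparison with lines in section 5, and the error estimates in section 6.

\section{Preliminary results}

Fix a regular form $\p$ and a smooth $\phi:\R^n\to[0,1]$ which equals $1$ on $[-1,1]^n$ and vanishes outside $[-2,2]^n$. Implied constants depend only on $\p$, $\phi$, and any subscripts shown. We write $e(z)=e^{2\pi iz}$ and $\wh f(\xi)=\sum_xf(x)e(x\cdot\xi)$, with inverse transform $\mathscr F^{-1}$. The distance from $\theta\in\R$ to $\Z$ is $\|\theta\|$. The group of units of $Z_q=\Z/q\Z$ is $U_q$, with $U_1=Z_1$.

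\subsection{Exponential sums}
Put $c=\mathcal B(\p)/((d-1)2^{d-1})$. Then $2<c\leq n$, and also $n\geq5$ and $n>d$.

\begin{thmB}
{\rm(a)} We have $r(N)\gtrsim N^{n-d}$ for $N\geq1$.

{\rm(b)} Let $\eps>0$, $N\geq1$, $1\leq X\leq N^{d-1}$, and $\alpha\in\R$. Unless there are coprime integers $a,q$ with $1\leq q\leq X$ and $|q\alpha-a|\leq XN^{-d}$, we have
\[
\sup_{\xi\in\R^n}\Big|\sum_{|x|\leq N}e(\alpha\p(x)+\xi\cdot x)\Big|\lesssim_\eps N^{n+\eps}X^{-c}.
\]
\end{thmB}

Part (a) follows from the main theorem of \cite{Bi}. Part (b) is the Weyl estimate \cite[Lemma 4.3]{Bi}, which is unaffected by terms of degree less than $d$; see \cite[Lemma 2.1]{Chow} for a statement that includes them. (There $X=N^{(d-1)\theta}$ with $0<\theta\leq1$ fixed. Using finitely many $\theta$ for each $\eps$ gives the uniformity in $X$.)

We work with the nonnegative kernels
\[
\omega_N(x)=N^{d-n}\phi(x/N)\1_{\p(x)=0},\qquad x\in\Z^n.
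\]
Given $q\geq1$, every $\xi\in\R^n$ can be written uniquely as
\[
\xi=b/q+\beta,\qquad b\in\Z^n,\quad\beta\in[-\tfrac1{2q},\tfrac1{2q})^n.
\]
We call this the \emph{$q$-decomposition} of $\xi$.

\begin{lemma}\label{circle}
There is a $\delta\in(0,1)$ such that, uniformly in $N\geq1$ and $\xi$,
\[
\wh\omega_N(\xi)=\sum_{q=1}^\infty m_{N,q}(\xi)+O(N^{-\delta}),\qquad m_{N,q}(\xi)=G_q(b)J(N\beta),
\]
where $\xi=b/q+\beta$ is the $q$-decomposition. The functions $G_q$ on $Z_q^n$ and $J$ on $\R^n$ do not depend on $N$, and they satisfy
\begin{gather}
|G_q(b)|\lesssim q^{-1-\delta},\qquad G_q(tb)=G_q(b)\quad\text{if }(t,q)=1,\label{G}\\
|J(u)|\lesssim\min(1,|u|^{-1}),\qquad|J(u)-J(0)|\lesssim|u|.\label{J}
\end{gather}
\end{lemma}

This $\delta$ is fixed from now on. Taking $\xi=0$ shows that $\|\omega_N\|_{\ell^1}\lesssim1$.

\subsection{Approximation by lines}
Let $j\geq j_0$ be an integer, where $j_0$ is a sufficiently large constant, and set
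\[
R=2^j,\qquad q_0=\lfloor R^{\delta/16}\rfloor,\qquad Q=q_0!.
\]
\emph{The letter $T$ always denotes a power of two with $T\geq2^{j^2}$}, and sums and suprema in $T$ are over these values. Call a positive integer \emph{rough} if it has no prime factor $\leq R$, and write
\[
\E_Th(t)=\frac1T\sum_{T<t\leq2T;\ t\text{ rough}}h(t).
\]
Clearly $\E_T1\leq1$. The next lemma is an elementary sieve estimate.

\begin{lemma}\label{sieve}
We have $\E_T1\gtrsim1/j$. If $h:\Z\to\C$ has period $Q$ and $|h|\leq1$, then there is a number $\kappa(h)$, independent of $T$, such that
\[
\E_Th(t)=\kappa(h)+O\big(j^2(Q/T)^{1/j}\big).
\]
\end{lemma}

The comparison described in the overview is the following.

\begin{lemma}\label{dilate}
Uniformly in $T$ and $\xi$,
\[
\E_T\big|\wh\omega_{Rt}(\xi)-\wh\omega_R(t\xi)\big|\lesssim R^{-\delta/4}.
\]
\end{lemma}

Accordingly we define the kernels
\[
K_T=\E_T\,\omega_{Rt},\qquad L_T=\E_T\sum_{x\in\Z^n}\omega_R(x)\1_{\{tx\}},
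\]
whose Fourier transforms are $\E_T\,\wh\omega_{Rt}(\xi)$ and $\E_T\,\wh\omega_R(t\xi)$.

\subsection{Maximal function estimates}
Let $P_{q,X}$ be the uniform probability measure on $q\Z^n\cap[0,X]^n$. For $q\geq1$ and $x\in\Z^n$ put
\[
\mathcal H_qf=\sup_{X>0}P_{q,X}*|f|,\qquad
\mathcal L_xf(y)=\sup_{X\geq1}\frac1X\sum_{1\leq t\leq X}|f(y-tx)|.
\]
For $1<p\leq2$ both operators have norm $O(1/(p-1))$ on $\ell^p$, uniformly in $q$ and $x$. This is the Hardy--Littlewood maximal theorem, applied on each coset of $q\Z^n$ or of $\Z x$; the case $x=0$ is trivial.

We abbreviate $P_{Q,T}$ to $P_T$. From the definition of $L_T$,
\[
\sup_T|L_T*P_T*f|\leq2\sum_x\omega_R(x)\,\mathcal L_x(\mathcal H_Qf).
\]
Since $\|\omega_R\|_{\ell^1}\lesssim1$, the triangle inequality gives
\begin{equation}\label{lp}
\big\|\sup_T|L_T*P_T*f|\big\|_{\ell^p}\lesssim(p-1)^{-2}\|f\|_{\ell^p},\qquad1<p\leq2.
\end{equation}
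This is all the $\ell^p$ theory that we need. The last two lemmas pass from $K_T$ to $L_T*P_T$ with an error that is small on $\ell^2$.

\begin{lemma}\label{smooth}
We have $\big\|\sup_T|(K_T-K_T*P_T)*f|\big\|_{\ell^2}\lesssim q_0^{-\delta}\|f\|_{\ell^2}$.
\end{lemma}

\begin{lemma}\label{swap}
We have $\big\|\sup_T|(K_T-L_T)*P_T*f|\big\|_{\ell^2}\lesssim R^{-\delta/8}\|f\|_{\ell^2}$.
\end{lemma}

\section{Proof of Theorem \ref{main}}

Let $f\geq0$. By Theorem B(a), $A_Nf\lesssim\omega_M*f$ whenever $N\leq M\leq4N$. If $N\leq2^{j^2+j}$, we take for $M$ the least power of two with $M\geq N$. For larger $N$ we choose $T$ with $N\leq RT<2N$, take $M=Rt$, and apply $\E_T$. As $\E_T1\gtrsim1/j$, this gives $A_Nf\lesssim j\,K_T*f$. Hence $A_*f\lesssim U+V$, where
\begin{align*}
U&=\sum_{k=0}^{j^2+j}\omega_{2^k}*f+j\sup_TL_T*P_T*f,\\
V&=j\sup_T|(K_T-L_T*P_T)*f|.
\end{align*}
Put $\eta=\delta^2/32$. By \eqref{lp} and Lemmas \ref{smooth} and \ref{swap}, for $1<p\leq2$,
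\[
\|U\|_{\ell^p}\lesssim\big(j^2+j(p-1)^{-2}\big)\|f\|_{\ell^p},\qquad
\|V\|_{\ell^2}\lesssim2^{-\eta j}\|f\|_{\ell^2}.
\]
For $f=\1_E$ and $0<\la\leq1$, Chebyshev's inequality now yields
\[
\#\{A_*\1_E>\la\}\lesssim\Big(\la^{-p}\big(j^2+j(p-1)^{-2}\big)^p+\la^{-2}2^{-2\eta j}\Big)\#E.
\]
The choices $p=1+1/\log(e/\la)$ and $j=j_0+\lceil\eta^{-1}\log_2(1/\la)\rceil$ prove \eqref{end}.

The passage to strong type is standard. Let $1<p<\infty$, $0\leq f\in\ell^p$, and $\la>0$. With $E_i=\{f>2^i\la\}$ we have $f\leq\la+\sum_{i\geq0}2^i\la\1_{E_i}$. Thus $A_*f\leq3\la$ at any point where $A_*\1_{E_i}\leq2^{-i}(i+1)^{-2}$ for all $i$, and \eqref{end} gives
\[
\#\{A_*f>3\la\}\lesssim\sum_{i\geq0}2^i(i+1)^5\,\#\{f>2^i\la\}.
\]
Integrating against $p\la^{p-1}d\la$, we obtain
\[
\|A_*f\|_{\ell^p}^p\lesssim3^p\sum_{i\geq0}2^{-i(p-1)}(i+1)^5\|f\|_{\ell^p}^p\lesssim_p\|f\|_{\ell^p}^p.
\]
For general $f$ we have $A_*f\leq A_*|f|$, and the case $p=\infty$ is trivial. \qed

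\section{Exponential sums}

\begin{proof}[Proof of Lemma \ref{circle}]
We have $\wh\omega_N(\xi)=N^d\int_0^1S_N(\alpha,\xi)\,d\alpha$, where
\[
S_N(\alpha,\xi)=N^{-n}\sum_{x\in\Z^n}\phi(x/N)e(\alpha\p(x)+\xi\cdot x).
\]
We may assume that $N\geq3$, since for smaller $N$ the formula follows from \eqref{G} and \eqref{J}.

\emph{The arcs.} Write $\langle\tau\rangle=\max(1,|\tau|)$. To a triple $(q,a,\tau)$ with $a\in U_q$ and $\tau\in\R$ we attach the point $a/q+\tau/N^d\in\R/\Z$ and the height $H=q\langle\tau\rangle$. The triples with $H\leq X$ have measure at most $2X^2$, for counting measure in $q,a$ and Lebesgue measure in $\tau$. Let $\mathfrak M(X)$ be the set of their points. Distinct triples of height at most $N^{1/2}$ give distinct points, because for two such triples $qq'(|\tau|+|\tau'|)N^{-d}\leq2N^{1-d}<1$.

For every $X>0$ we have
\begin{equation}\label{weyl}
|S_N(\alpha,\xi)|\lesssim_\eps N^\eps X^{-c}\qquad\text{if }\alpha\notin\mathfrak M(X).
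\end{equation}
This is trivial for $X<1$, and vacuous for $X\geq N^{d/2}$ by Dirichlet's theorem. In the remaining range, write $\phi(x/N)$ as an integral of linear phases by Fourier inversion, and apply Theorem B(b) with $2N$ in place of $N$.

\emph{Poisson summation.} Define
\begin{align*}
F_q(a,b)&=q^{-n}\sum_{s\in Z_q^n}e\big((a\p(s)+b\cdot s)/q\big),\\
I(\tau,u)&=\int_{\R^n}\phi(x)e(\tau\p(x)+u\cdot x)\,dx.
\end{align*}
Integration by parts, with $\phi(x)e(\tau\p(x))$ as the amplitude, gives
\begin{equation}\label{parts}
|I(\tau,u)|\lesssim_A(\langle\tau\rangle/|u|)^A,\qquad A=1,2,\dots.
\end{equation}
Insert $e(a\p(x)/q)=\sum_{b'\in Z_q^n}F_q(a,b')e(-b'\cdot x/q)$ in $S_N$ and apply Poisson summation. If $\xi=b/q+\beta$ is the $q$-decomposition, the result is
\begin{equation}\label{poisson}
\begin{split}
S_N(a/q+\tau/N^d,\xi)&=\sum_{b'\in\Z^n}F_q(a,b')\,I\big(\tau,N(\xi-b'/q)\big)\\
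&=F_q(a,b)I(\tau,N\beta)+O\big((H/N)^{n+1}\big).
\end{split}
\end{equation}
For the terms $b'\neq b$ we used $|\xi-b'/q|\geq|b'-b|/(2q)$ and \eqref{parts} with $A=n+1$.

\emph{Bounds for the factors.} Put $c'=(c+2)/2$, so that $2<c'<c$. We claim that for every triple and all $b$ and $u$,
\begin{equation}\label{joint}
|F_q(a,b)I(\tau,u)|\lesssim H^{-c'}.
\end{equation}
The claim does not involve $N$, so in proving it we may take $N=4H^2$. Then $(H/N)^{n+1}\leq H^{-c}$. If $|u|\geq N/(2q)$, the claim follows from \eqref{parts}. Otherwise apply \eqref{poisson} with $\xi=b/q+u/N$. Since $H\leq N^{1/2}$, the point $a/q+\tau/N^d$ is not in $\mathfrak M(H/2)$, and \eqref{weyl} with a small $\eps$ gives \eqref{joint}.

The cases $(\tau,u)=(0,0)$ and $q=1$ of \eqref{joint} are
\begin{equation}\label{separate}
|F_q(a,b)|\lesssim q^{-c'},\qquad|I(\tau,u)|\lesssim\langle\tau\rangle^{-c'}.
\end{equation}
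Now set
\[
G_q(b)=\sum_{a\in U_q}F_q(a,b),\qquad J(u)=\int_\R I(\tau,u)\,d\tau.
\]
The bound in \eqref{G} holds for any $\delta\leq c'-2$. If $(t,q)=1$, the substitution $s\mapsto ts$ and the homogeneity of $\p$ give $F_q(a,b)=F_q(at^d,tb)$. Summing over $a$ proves the identity in \eqref{G}.

By \eqref{separate}, $J$ is bounded. As $I(\tau,\cdot)$ is the Fourier transform of a function supported in $[-2,2]^n$, Bernstein's inequality gives $|\nabla_uI(\tau,u)|\lesssim\langle\tau\rangle^{-c'}$, so $J$ is Lipschitz. A weighted geometric mean of \eqref{parts} and \eqref{separate} gives
\[
|I(\tau,u)|\lesssim_A\langle\tau\rangle^{1-c'(1-1/A)}|u|^{-1},
\]
which is integrable in $\tau$ when $A$ is large. This proves \eqref{J}.

\emph{Integration in $\alpha$.} Take $X=N^{1/2}$. By \eqref{weyl}, the set $\mathfrak M(2Y)\setminus\mathfrak M(Y)$ contributes $O_\eps(N^\eps Y^{2-c})$ to $\wh\omega_N(\xi)$. Summing over $Y=X,2X,4X,\dots$ shows that the complement of $\mathfrak M(X)$ contributes $O_\eps(N^\eps X^{2-c})$. On $\mathfrak M(X)$ we insert \eqref{poisson}, whose error term contributes $O(X^2(X/N)^{n+1})=O(N^{-1})$. Finally we extend the main term to triples of all heights. By \eqref{joint} and the same dyadic summation this costs $O(X^{2-c'})$, and it produces $\sum_qm_{N,q}(\xi)$. All three errors are $O(N^{-\delta})$ if $\eps$ and $\delta$ are small enough.
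\end{proof}

\section{On the approximation by lines}

We begin with the sieve estimate, which is Legendre's formula combined with Rankin's trick.

\begin{proof}[Proof of Lemma \ref{sieve}]
Let $W$ be the product of the primes $\ell\leq R$, and let $\mu$ be the M\"obius function. Suppose that $h$ has period $q$ and $|h|\leq1$, and let $h_m$ be the mean value of $s\mapsto h(ms)$. Then
\begin{align*}
\E_Th(t)&=\sum_{m\mid W}\frac{\mu(m)}T\sum_{T/m<s\leq2T/m}h(ms)\\
&=\sum_{m\mid W}\mu(m)\Big(\frac{h_m}m+O\Big(\min\Big(\frac qT,\frac1m\Big)\Big)\Big).
\end{align*}
The first bound for the error comes from periodicity, and the second from the fact that the inner sum has at most $2T/m$ terms. The minimum is at most $(q/T)^{1/j}m^{1/j-1}$. Since $\ell^{1/j}\leq2$ for $\ell\leq R$, Mertens' theorem gives
\[
\sum_{m\mid W}m^{1/j-1}\leq\prod_{\ell\leq R}(1+2/\ell)\lesssim j^2.
\]
With $q=Q$ this proves the second assertion, where $\kappa(h)=\sum_{m\mid W}\mu(m)h_m/m$. With $h=1$ and $q=1$ it gives $\E_T1=\prod_{\ell\leq R}(1-1/\ell)+O(j^22^{-j})$, and this is $\gtrsim1/j$ for $j\geq j_0$.
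\end{proof}

\begin{proof}[Proof of Lemma \ref{dilate}]
Put $D=R^{1/4}$. We first prove a variant of a familiar lemma of Vinogradov: for $\theta\in\R$,
\begin{equation}\label{vin}
\|\theta\|\geq\frac1{4T}\quad\Longrightarrow\quad\E_T\,\1_{\|t\theta\|\leq D^{-2}}\lesssim\frac1D.
\end{equation}
By Dirichlet's theorem there are coprime integers $s,v$ with $1\leq v\leq D$ and $\rho=|v\theta-s|\leq1/D$. If $\rho<1/(4T)$, then $v>1$ by hypothesis. A rough $t\leq2T$ is coprime to $v$, so
\[
\|t\theta\|\geq\frac{1-t\rho}v\geq\frac1{2D}>D^{-2},
\]
and the average in \eqref{vin} vanishes. Now let $\rho\geq1/(4T)$. As $t\in(T,2T]$ runs through one class modulo $v$, the numbers $t\theta$ are congruent modulo $1$ to the terms of a real progression with step $\pm\rho$ and length at most $T\rho/v$. This progression comes within $D^{-2}$ of $O(1+T\rho/v)$ integers, and it does so for $O(1+D^{-2}/\rho)$ terms in each case. The number of all $t\in(T,2T]$ with $\|t\theta\|\leq D^{-2}$ is therefore
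\[
\lesssim(v+T\rho)\Big(1+\frac1{D^2\rho}\Big)\leq D+\frac TD+\frac{4T}D+\frac T{D^2}\lesssim\frac TD.
\]
This proves \eqref{vin}.

Now expand $\wh\omega_{Rt}(\xi)$ and $\wh\omega_R(t\xi)$ by Lemma \ref{circle}. The error terms and the terms with $q>D$ contribute $O(D^{-\delta})$. So it is enough to show that
\begin{equation}\label{term}
\E_T\big|m_{Rt,q}(\xi)-m_{R,q}(t\xi)\big|\lesssim q^{-1-\delta}D^{-1}\qquad\text{for }q\leq D.
\end{equation}
Let $\xi=b/q+\beta$ and $t\xi=b_t/q+\beta_t$ be the $q$-decompositions.

If $q|\beta|<1/(4T)$, then $|t\beta|<1/(2q)$, so $b_t=tb$ and $\beta_t=t\beta$. A rough $t$ is coprime to $q$, and \eqref{G} gives the exact identity
\[
m_{R,q}(t\xi)=G_q(tb)J(Rt\beta)=m_{Rt,q}(\xi).
\]

If $q|\beta|\geq1/(4T)$, both terms in \eqref{term} are small. For the first, $|Rt\beta|\geq R/(4q)\geq D$. For the second, choose a coordinate $\theta$ of $q\beta$ with $\|\theta\|\geq1/(4T)$. Since $q\beta_t\equiv tq\beta$ modulo $\Z^n$, we have $|R\beta_t|\geq R\|t\theta\|/q$, and this is at least $D$ unless $\|t\theta\|\leq D^{-2}$. Now \eqref{term} follows from \eqref{G}, \eqref{J}, and \eqref{vin}.
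\end{proof}

\section{$\ell^2$ estimates}

For a family of bounded multipliers $h_T$, let $\|h_T\|_*$ be the least constant $C$ such that
\[
\big\|\sup_T|\mathscr F^{-1}(h_T\wh f\,)|\big\|_{\ell^2}\leq C\|f\|_{\ell^2}.
\]
Besides the triangle inequality we use three properties of this norm. If $X_T>0$ and $|c_T|\leq1$ are numbers and $g$ is a fixed multiplier, then
\begin{gather}
\|h_T\|_*\leq\sup_\xi\sum_T|h_T(\xi)|,\label{sum}\\
\|c_Tg\|_*\leq\|g\|_{L^\infty},\qquad\|h_T\wh P_{q,X_T}\|_*\lesssim\|h_T\|_*.\label{HL}
\end{gather}
For \eqref{sum}, bound the supremum by the square function and apply Plancherel's theorem. The first inequality in \eqref{HL} is again Plancherel's theorem. The second holds because $|P_{q,X_T}*f_T|\leq\mathcal H_q(\sup_T|f_T|)$ for any functions $f_T$.

The function $\wh P_{q,X}$ is periodic under $q^{-1}\Z^n$, and it is a product of $n$ normalized geometric sums, each with at least $X/q$ terms. In terms of the $q$-decomposition of $\xi$ we therefore have
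\begin{equation}\label{P}
|1-\wh P_{q,X}(\xi)|\lesssim X|\beta|,\qquad|\wh P_{q,X}(\xi)|\lesssim\min\big(1,(X|\beta|)^{-1}\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{smooth}]
We must bound $\|\wh K_T(1-\wh P_T)\|_*$. By Lemma \ref{circle},
\[
\wh K_T=\sum_{q\geq1}M_{T,q}+O((RT)^{-\delta}),\qquad M_{T,q}=\E_T\,m_{Rt,q},
\]
and by \eqref{sum} the error term contributes $O(R^{-\delta})$. Fix $q$, and let $\xi=b/q+\beta$ be the $q$-decomposition.

If $q\leq q_0$, then $q\mid Q$, so $\wh P_T(\xi)=\wh P_T(\beta)=1+O(T|\beta|)$. By \eqref{G} and \eqref{J},
\[
\sum_T\big|M_{T,q}(\xi)(1-\wh P_T(\xi))\big|\lesssim q^{-1-\delta}\sum_T\min\Big(T|\beta|,\frac1{RT|\beta|}\Big)\lesssim q^{-1-\delta}R^{-1/2}.
\]
By \eqref{sum}, these $q$ contribute $O(R^{-1/2})$ in total.

If $q>q_0$, we use \eqref{G}, \eqref{J}, and \eqref{P} to write
\[
M_{T,q}(\xi)=(\E_T1)\,G_q(b)J(0)\,\wh P_{q,RT}(\xi)+O\Big(q^{-1-\delta}\min\Big(RT|\beta|,\frac1{RT|\beta|}\Big)\Big).
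\]
Here $G_q(b)J(0)$ is a function of $\xi$ which does not depend on $T$. Applying \eqref{HL} to the main term and \eqref{sum} to the error gives $\|M_{T,q}\|_*\lesssim q^{-1-\delta}$. By \eqref{HL}, the same bound holds for $M_{T,q}(1-\wh P_T)$. The sum over $q>q_0$ is $O(q_0^{-\delta})$, and this bound also covers the two earlier contributions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{swap}]
Put $\Delta_T=\wh K_T-\wh L_T$. We must bound $\|\Delta_T\wh P_T\|_*$, and Lemma \ref{dilate} gives $|\Delta_T|\lesssim R^{-\delta/4}$ everywhere. Let $\xi=\xi_0+\beta$ be the $Q$-decomposition, so that $\xi_0\in Q^{-1}\Z^n$. We replace $\Delta_T(\xi)$ first by $\Delta_T(\xi_0)$ and then by the limit of $\Delta_T(\xi_0)$ as $T\to\infty$.

The frequencies of the trigonometric polynomial $\Delta_T$ satisfy $|x|\leq4RT$. Bernstein's inequality and \eqref{P} thus give
\begin{equation}\label{freeze}
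\begin{split}
\sum_T|\Delta_T(\xi)-\Delta_T(\xi_0)|\,|\wh P_T(\xi)|
&\lesssim R^{-\delta/4}\sum_T\min\Big(RT|\beta|,1,\frac1{T|\beta|}\Big)\\
&\lesssim jR^{-\delta/4}.
\end{split}
\end{equation}

Next, for any $q$, the remainder in the $q$-decomposition of $\xi_0$ is either zero or of size at least $1/(qQ)$. In the first case $m_{N,q}(\xi_0)$ does not depend on $N$. In the second,
\[
|m_{N,q}(\xi_0)|\lesssim q^{-1-\delta}\min(1,qQ/N)\leq q^{-1-\delta/2}(Q/N)^{\delta/2}.
\]
Hence $\wh\omega_N(\xi_0)=\gamma+O((Q/N)^{\delta/2})$ for some $\gamma=\gamma(\xi_0)=O(1)$. The function $t\mapsto\gamma-\wh\omega_R(t\xi_0)$ is $O(1)$ and has period $Q$. We may assume $j\geq2/\delta$, so Lemma \ref{sieve} provides a number $g(\xi_0)$ with
\[
\Delta_T(\xi_0)=g(\xi_0)+O\big(j^2(Q/T)^{1/j}\big)\qquad\text{for }T\geq Q.
\]
Letting $T\to\infty$ shows that $|g(\xi_0)|\lesssim R^{-\delta/4}$. We use the last display for $T>2^{j^2}Q$, and the bound $O(R^{-\delta/4})$ for the other values of $T$. There are at most $1+\log_2Q\lesssim q_0^2\leq R^{\delta/8}$ of those, so
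\begin{equation}\label{limit}
\sum_T|\Delta_T(\xi_0)-g(\xi_0)|\lesssim j^32^{-j}+R^{\delta/8}R^{-\delta/4}\lesssim R^{-\delta/8}.
\end{equation}

By \eqref{freeze}, \eqref{limit}, and \eqref{sum}, the family $(\Delta_T(\xi)-g(\xi_0))\wh P_T(\xi)$ has norm $O(R^{-\delta/8})$. The multiplier $\xi\mapsto g(\xi_0)$ does not depend on $T$, so by \eqref{HL} the family $g(\xi_0)\wh P_T(\xi)$ has norm $O(R^{-\delta/4})$. Adding the two proves the lemma, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem{Bou85} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

\bibitem{Bou} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES \textbf{69} (1989), 5--45.

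\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. \textbf{78} (1956), 289--309.

\bibitem{Chow} S. Chow, \emph{Birch's theorem with shifts}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 449--483; arXiv:1410.7789.

\bibitem{Cook} B. Cook, \emph{Maximal function inequalities and a theorem of Birch}, Israel J. Math. \textbf{231} (2019), 211--241; arXiv:1711.04298.

\bibitem{Ion} A. D. Ionescu, \emph{An endpoint estimate for the discrete spherical maximal function}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1411--1417.

\bibitem{IW} A. D. Ionescu and S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. \textbf{19} (2006), 357--383.

\bibitem{KMSZ} D. Kosz, M. Mirek, W. S{\l}omian, and J. Zhang, \emph{Remarks on the Ionescu--Wainger multiplier theorem}, arXiv:2606.12663.

\bibitem{LMNW} N. Lyall, \'A. Magyar, A. Newman, and P. Woolfitt, \emph{The discrete spherical maximal function: a new proof of $\ell^2$-boundedness}, arXiv:2301.11352.

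\bibitem{Mag} \'A. Magyar, \emph{Diophantine equations and ergodic theorems}, Amer. J. Math. \textbf{124} (2002), 921--953.

\bibitem{MSW} \'A. Magyar, E. M. Stein, and S. Wainger, \emph{Discrete analogues in harmonic analysis: spherical averages}, Ann. of Math. (2) \textbf{155} (2002), 189--208.

\end{thebibliography}

\end{document}
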